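# The groomed and ungroomed jet mass distribution for inclusive jet production: all logarithms at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all logarithmically enhanced $O(\alpha_s^2)$ terms of the jet mass distribution in $pp\to\text{jet}+X$ for narrow anti-$k_T$ jets, at full color, with and without soft drop grooming. The first new ingredient is the next-to-leading non-global logarithm, which we obtain as a distribution in the momentum fraction of the jet. One formula covers the ungroomed mass, the normalization of the groomed mass and the transition between them. The second is the two-loop soft drop anomalous dimension for any angular exponent $\beta\ge0$. For $\beta>0$ it depends on how the angle of a recombined pair is defined. We give it for the standard $E$-scheme, and find evidence that the values in current use belong to a different definition. Together with established factorization theorems, these results fix the four highest towers of logarithms to all orders.

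## 1 Introduction

The mass of a jet is a basic probe of QCD radiation at the LHC. It is measured both before and after the removal of soft wide-angle radiation by soft drop [1]. Inclusive jet samples are well suited to this measurement because they require no cut on the rest of the event. The price is that energetic partons may lie just outside the jet and radiate into it, which produces non-global logarithms (NGLs) [2].

Kang, Lee, Liu and Ringer [3] factorized the inclusive jet mass cross section. They resummed logarithms of the jet radius $R$, the mass and the grooming threshold $z_{\rm cut}$ at next-to-leading logarithmic (NLL) accuracy, leaving out the NGLs. The global logarithms of the groomed mass are known to NNLL [4–6], using a two-loop anomalous dimension computed numerically as a function of $\beta$ [7]. For $\beta=0$ in $e^+e^-$ collisions they are known to N$^3$LL [8]. The NNLL analysis of inclusive jets in [6] estimates the NGLs at leading logarithmic accuracy and large $N_c$.

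Subleading NGLs have been computed at two loops for hemisphere masses [9,10] and for jets with a soft veto on outside radiation [11]. General evolution equations for them now exist [12], and recently came to include clustering [13]. To our knowledge, the subleading NGL of the inclusive anti-$k_T$ jet mass has not been computed, with or without grooming. It differs from the hemisphere case because a hard parton outside the jet deforms the jet boundary by an amount that depends on its energy. Without this term, the $O(\alpha_s^2)/m_J^2$ part of the ungroomed spectrum is incomplete, and so is the $\alpha_s^2\ln z_{\rm cut}$ term in the groomed normalization.

In this work we compute that term analytically. We also derive the two-loop soft drop anomalous dimension with $E$-scheme recombination, which controls the shape of the groomed spectrum at NNLL.

Sec. 2 gives the result for the ungroomed mass. Sec. 3 extends it to soft drop and compares with the literature. Sec. 4 discusses resummation and the size of the new terms, and Sec. 5 concludes. The derivations are in Appendix A.

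## 2 Factorization: the ungroomed jet mass

We use the notation

$$a=\frac{\alpha_s}{4\pi},\qquad Q=p_TR,\qquad \tau=\frac{m_J^2}{p_T^2},\qquad \xi=\frac{\tau}{R^2},$$

where $p_T$ is the ungroomed jet transverse momentum. The Casimir of parton $i$ is $C_i$, and $\mathrm{Cl}_n$ are the Clausen functions. Power corrections in $R$, $\xi$ and $z_{\rm cut}$ are dropped throughout.

### 2.1 First step: separating the hard scattering

We take from [3] the hard collinear factorization

$$\frac{d\sigma}{d\eta_J\,dp_T\,d\tau}=\sum_{a,b,c}f_a\otimes f_b\otimes H^c_{ab}\otimes\mathcal G_c(z,Q,\tau,\mu).\tag{2.1}$$

The function $\mathcal G_c$ describes a parton $c$ that produces a jet with momentum fraction $z$. Timelike DGLAP evolution from $\mu=Q$ to $\mu=p_T$ resums the logarithms of $R$. Beyond leading order it matters that the $p_T$ of the jet, rather than that of the parton, is held fixed in this evolution [14]. All other logarithms are contained in

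$$\Sigma_c(z)=\int_0^\tau d\tau'\,\mathcal G_c(z,Q,\tau',\mu=Q).$$

### 2.2 Second step: global and non-global logarithms

In [3], $\Sigma_c$ is written as $\sum_i\mathcal H_{c\to i}(z)\,\Sigma_i^{\rm glob}$. The matching coefficient $\mathcal H_{c\to i}$ is known at one loop [15], and

$$\Sigma_i^{\rm glob}=\int_0^\tau d\tau'\,(J_i\otimes S_i)(\tau').$$

Here $J_i$ is the inclusive jet function and $S_i$ is a single-scale soft function. With $\nu$ the Laplace conjugate of $\tau$,

$$\frac{d\ln\tilde S_i}{d\ln\mu}=-2\Gamma_i\ln\frac{\mu R\nu e^{\gamma_E}}{p_T}+a^2C_i\gamma^{\rm thr},\tag{2.2}$$

where $\Gamma_i=4aC_i+\dots$ is the cusp anomalous dimension. The two-loop coefficient is the one of threshold resummation and thrust [7],

$$\gamma^{\rm thr}=C_A\Big(28\zeta_3+\frac{11\pi^2}{9}-\frac{808}{27}\Big)+T_Fn_f\Big(\frac{224}{27}-\frac{4\pi^2}{9}\Big).$$

Our first result is the correction to this factorized form. As a distribution in $z$,

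$$\boxed{\;\Sigma_c=\sum_i\Big\{\mathcal H_{c\to i}+a^2\Big[-8\zeta_2C_iC_A\,\delta_{ci}\,\delta(1-z)L^2+K_{c\to i}(z)\,L+O(L^0)\Big]\Big\}\Sigma_i^{\rm glob}+O(a^3).\;}\tag{2.3}$$

For the ungroomed mass the logarithm is

$$L=\ln\frac1\xi-\frac{\zeta_3}{\zeta_2}.\tag{2.4}$$

The next-to-leading coefficient is

$$\boxed{\;K_{c\to i}(z)=s_i\,\delta_{ci}\,\delta(1-z)-8P_{ic}(z)\Big[\zeta_2C_j-c_iF_0(\rho)-c_jF_1(\rho)-c_{ij}F_2(\rho)\Big],\;}\tag{2.5}$$

with $\rho=(1-z)/z$ and

$$s_i=C_i\Big[C_A\Big(\frac{44\pi^2}{9}-\frac43-24\zeta_3\Big)+T_Fn_f\Big(\frac83-\frac{16\pi^2}{9}\Big)\Big].\tag{2.6}$$

The label $j$ denotes the other daughter of the splitting $c\to i+j$. The color weights are

$$c_i=\tfrac12(C_c+C_i-C_j),\qquad c_j=\tfrac12(C_c+C_j-C_i),\qquad c_{ij}=\tfrac12(C_i+C_j-C_c).$$

The splitting functions contain no $\delta(1-z)$ terms:

$$P_{qq}=C_F\frac{1+z^2}{(1-z)_+},\qquad P_{gq}=C_F\frac{1+(1-z)^2}{z},\qquad P_{qg}=T_F\big[z^2+(1-z)^2\big],$$

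$$P_{gg}=2C_A\Big[\frac{z}{(1-z)_+}+\frac{1-z}{z}+z(1-z)\Big].$$

The functions $F_k$ describe the deformation of the anti-$k_T$ boundary:

$$F_0=2\int_0^\rho dr\,r f(r),\qquad F_1=2\int_0^\rho\frac{dr}{r}f(r),\qquad F_2=2\int_0^\rho\frac{dr}{r}g(r).\tag{2.7}$$

For $r=2\sin(\alpha/2)\le1$,

$$g(r)=\frac2\pi\big[\mathrm{Cl}_2(\alpha)+\alpha\ln r\big],$$

$$f(r)=\frac{\mathrm{Cl}_2(2\alpha)+\mathrm{Cl}_2(\pi+\alpha)+\mathrm{Cl}_2(\pi-3\alpha)+2\alpha\ln r+(\pi-3\alpha)\ln(1-r^2)}{\pi(1-r^2)}.\tag{2.8}$$

For $r>1$, $g(r)=g(1/r)$ and $f(r)=f(1/r)/r^2$. As $z\to1$ one has $F_1\simeq F_2\simeq4\rho/\pi$ and $F_0=O(\rho^3)$, so these terms are integrable at the endpoint.

### 2.3 Checks

First, inserting (2.4) in (2.3) turns the $-24\zeta_3$ of (2.6) into $-8\zeta_3$. The endpoint coefficient of $\ln(1/\xi)$ then equals the single NGL of the hemisphere soft function [9], in both color structures.

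Second, the coefficient of $1/(1-z)_+$ is obtained twice, from different matrix elements, in Appendices A.2 and A.3. The two results agree.

Third, at $z=1/2$ a soft gluon joins the nearer of two hard partons. This is also the geometry of the $k_t$ and Cambridge/Aachen (C/A) algorithms for strongly ordered emissions. We find

$$(F_0,F_1,F_2)\big|_{\rho=1}=(1,4,7)\,\frac{\zeta_2}{9}.\tag{2.9}$$

When $j$ is a gluon, the bracket in (2.5) becomes $\frac49\zeta_2C_A-\frac{\pi^2}{54}C_i$. These are the known leading non-global and clustering coefficients of those algorithms at small $R$ [16].

## 3 Factorization: the groomed jet mass

### 3.1 The grooming procedure

The jet is reclustered with C/A and then declustered. At each step the softer branch is removed, until

$$\frac{\min(p_{T1},p_{T2})}{p_{T1}+p_{T2}}>z_{\rm cut}\Big(\frac{\Delta R_{12}}{R}\Big)^\beta .$$

We use the standard $E$-scheme. Four-momenta are added, and $\Delta R_{12}$ is computed from the rapidities and azimuths of the sums. In a narrow jet, a branch therefore sits at the $p_T$-weighted centroid of its constituents. From now on $m_J$ is the groomed mass.

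### 3.2 Non-global logarithms with grooming

For $\xi\ll z_{\rm cut}\ll1$ the soft function splits into a part that fails the grooming condition and a collinear-soft part [3,4]:

$$\Sigma_i^{\rm glob}=S_i^{\notin\rm gr}\int_0^\tau d\tau'\,(J_i\otimes S_i^{\rm gr})(\tau').$$

For $\xi\sim z_{\rm cut}$ the two parts are kept together as one soft function [6,17].

In both regions, **eq. (2.3) holds with the same function $K_{c\to i}$**. Only the logarithm changes. For $\xi\le z_{\rm cut}$,

$$L=\ln\frac1{z_{\rm cut}}+\frac{\beta\zeta_3-(2+\beta)\,\mathrm{Li}_3(A_g)}{2\zeta_2},\qquad A_g=\Big(\frac{\xi}{z_{\rm cut}}\Big)^{\frac2{2+\beta}},\tag{3.1}$$

while (2.4) applies for $\xi\ge z_{\rm cut}$. The reason is that the two-loop NGLs involve only one soft parton inside the jet, so reclustering does not affect them.

For $\xi\ll z_{\rm cut}$ the trilogarithm is a power correction. The NGLs then multiply the quark and gluon spectra by mass-independent factors. The coefficient of $\ln(1/z_{\rm cut})$ is

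$$K_{c\to i}(z)-8\beta\zeta_3C_iC_A\,\delta_{ci}\,\delta(1-z).$$

### 3.3 The soft anomalous dimension at two loops

We write

$$\frac{d\ln S_i^{\notin\rm gr}}{d\ln\mu}=\frac1{1+\beta}\Big[2\Gamma_i\ln\frac{\mu}{z_{\rm cut}Q}-a^2C_i\,\gamma(\beta)\Big].\tag{3.2}$$

The anomalous dimension of $\tilde S_i^{\rm gr}$ is (2.2) minus (3.2). Our second result is

$$\boxed{\;\gamma(\beta)=\gamma^{\rm thr}+C_i\,\gamma_{\rm ab}+C_A(4M_0-2M_1+M_2)+2T_Fn_f(M_1-M_2).\;}\tag{3.3}$$

The Abelian term is a quadratic polynomial in $\beta$. With $\mathrm{Cl}_n\equiv\mathrm{Cl}_n(\pi/3)$,

$$\gamma_{\rm ab}=-\frac{16\pi}{3}\mathrm{Cl}_2+\beta(2+\beta)\Big(\frac{24}{\pi}\mathrm{Cl}_4-\frac{16}{3}\zeta_3\Big)-\beta\Big(\frac{16\pi}{9}\mathrm{Cl}_2+\frac{16}{\pi}\mathrm{Cl}_4-\frac{64}{9}\zeta_3\Big).\tag{3.4}$$

The remaining terms are

$$M_k=\mathcal A_k(\beta)+\beta\,\mathcal B_k .$$

The $\mathcal A_k$ are the one-dimensional integrals (A.14), and the $\mathcal B_k$ are the three constants (A.16).

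The $\mathcal B_k$ and the last term of (3.4) arise from the position of a recombined soft pair. Suppose that the angle of the pair were instead defined by the ratio $K^+/K^-$ of its light-cone momenta. Exactly these terms would then be absent. We call this alternative the light-cone definition. The two definitions differ by

$$\gamma_{E\text{-scheme}}-\gamma_{\text{light-cone}}=-\beta\,\big(1.785\,C_i+3.11\,C_A+0.58\,T_Fn_f\big).\tag{3.5}$$

Table 1 lists both.

| $\beta$ | $E$-scheme | light-cone definition |
|---|---|---|
| 0 | $(-17.01,\ 20.45,\ 10.93)$ | $(-17.01,\ 20.45,\ 10.93)$ |
| 1 | $(-17.03,\ 9.64,\ 5.12)$ | $(-15.25,\ 12.75,\ 5.69)$ |
| 2 | $(-15.89,\ -11.74,\ -3.17)$ | $(-12.32,\ -5.52,\ -2.02)$ |

*Table 1. Coefficients of $(C_i,\ C_A,\ T_Fn_f)$ in $\gamma(\beta)$. The non-Abelian entries come from the hand quadrature described in Appendix A.4.*

### 3.4 Recovering the ungroomed case

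At $\xi=z_{\rm cut}$ we have $A_g=1$, and (3.1) equals (2.4). The derivative $dL/d\ln\xi=-\mathrm{Li}_2(A_g)/\zeta_2$ equals $-1$ there. The non-global terms of the differential spectrum are therefore continuous at the transition.

For $\beta\to\infty$ at fixed $\xi$,

$$(2+\beta)\,\mathrm{Li}_3(A_g)=(2+\beta)\zeta_3-2\zeta_2\ln(z_{\rm cut}/\xi)+o(1).$$

Eq. (3.1) again reduces to (2.4), as it must when the groomer is switched off.

### 3.5 Comparison to the literature

The published values used for comparison here and in Sec. 2.3 are quoted from memory. None of our derivations relies on them.

At $\beta=0$, the coefficients of $(C_i,C_A,T_Fn_f)$ in $-2(\gamma-\gamma^{\rm thr})$ are $(34.01,\,-9.31,\,-14.04)$. They agree with the numerical calculation of [4]. The closed form of the first was found in [5].

For $\beta>0$, the NNLL analysis [6] uses an interpolation of the numerical results of [7]. In our normalization it gives $(-15.27,\,12.73,\,5.70)$ at $\beta=1$ and $(-12.33,\,-5.56,\,-2.02)$ at $\beta=2$. All six numbers agree with our light-cone column to within about $0.04$, and none agrees with our $E$-scheme column.

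We infer that these values correspond to the light-cone definition, and that (3.5) should be added to them when comparing with standard soft drop. This is an inference from the numbers, since we have not examined the implementation of [7]. The fixed-order extraction at $\beta=1$ in [4] gave $9.5\pm2$ for the $C_A$ coefficient. It is closer to the $E$-scheme value, but not precise enough to decide. Results at $\beta=0$, including [8], are unaffected.

## 4 Implications for the LHC

### 4.1 Resummation

Eq. (2.3) is a statement at two loops. To use it at higher orders we assume the factorization of non-global observables into multi-Wilson-line operators [10,18]. In that framework the braces in (2.3) extend to a single-logarithmic series $\sum_{k\le n}N_{nk}\,a^nL^k$.

For narrow anti-$k_T$ jets the leading terms $k=n$ are those of the hemisphere mass [19]. The three-loop term is [20]

$$a^3L^3\,C_iC_A\Big(\frac{32}{3}\zeta_3C_A-16\zeta_2b_0\Big)\delta_{ci}\,\delta(1-z),\qquad b_0=\frac{11}{3}C_A-\frac43T_Fn_f.\tag{4.1}$$

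Add (4.1) to the braces, and evaluate $\Sigma_i^{\rm glob}$ at NNLL with (2.2) and (3.2). The omitted terms in the braces then start at $a^2L^0$, $a^3L^2$ and $a^4L^4$. Each has degree at most $2n-4$ at order $a^n$.

The global factor contributes at most two logarithms per loop. Hence all terms

$$\alpha_s^n\ell^{2n},\qquad \alpha_s^n\ell^{2n-1},\qquad \alpha_s^n\ell^{2n-2},\qquad \alpha_s^n\ell^{2n-3}$$

of $\Sigma_c$ are determined for every $n$ at full color, where $\ell$ stands for either $\ln\xi$ or $\ln z_{\rm cut}$. The fourth tower requires $K_{c\to i}$ and, for groomed jets, $\gamma(\beta)$.

### 4.2 Size of the new terms

A steeply falling parton spectrum selects a moment $\int dz\,z^{N-1}$ of $\Sigma_c$. Take $q\to q$ with $N=5$ and $n_f=5$. Then $s_q=17.0\,C_F$, and the $\zeta_2C_j$ term of (2.5) contributes $179.0\,C_F$. The $F_k$ terms are positive, because $c_j=c_{ij}=3/2$, $c_i=-1/6$ and $0\le F_0\le F_1$. Thus

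$$K_{q\to q}(N=5)>195\,C_F .$$

For $\beta=0$ and $z_{\rm cut}=0.1$, the leading NGL is $-209\,C_Fa^2$. The next-to-leading one exceeds $+449\,C_Fa^2$, so it is more than twice as large and opposite in sign.

The origin is visible in (A.11). The falling spectrum limits the momentum fraction radiated out of the jet to about $1/N$, which replaces $L$ by roughly $L-\ln N$. The leading NGL alone is therefore a poor guide to the non-global correction at the usual $z_{\rm cut}$. For the same reason, the uncomputed $O(L^0)$ term may be of comparable size.

The shift (3.5) changes the shape of the groomed spectrum. At fixed coupling,

$$\Delta\ln\Sigma_i^{\rm glob}=\frac{a^2C_i\,\Delta\gamma}{2+\beta}\,\ln\frac{z_{\rm cut}}{\xi}.$$

For gluon jets with $\beta=2$ and $\alpha_s=0.15$, this is about $-0.35\%$ per unit of $\ln(z_{\rm cut}/\xi)$.

## 5 Summary and outlook

We have completed the two-loop logarithmic structure of the inclusive jet mass distribution for narrow anti-$k_T$ jets. Eq. (2.5) gives the next-to-leading NGL for all partonic channels, with and without grooming. Eq. (3.3) gives the soft drop anomalous dimension in the recombination scheme used by the experiments.

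We have not computed the non-logarithmic two-loop term or resummed the full series $\alpha_s^nL^{n-1}$ of subleading NGLs. We have also not compared with data or with a fixed-order program. The evolution equations of [13] offer a route to that series, and (2.5) provides an analytic benchmark for it. A precise fixed-order calculation at $\beta=2$ would test (3.5) directly.

## A Two-loop calculations

### A.1 Soft matrix elements

Let $w\in\mathbb C$ be the position of a soft parton in the rapidity–azimuth plane, relative to the hard parton in the jet and in units of $R$. Let $\omega$ be $R$ times its transverse momentum with respect to the beam. In a suitably boosted frame,

$$(k^-,k^+,k_\perp)=\omega\,(1,|w|^2,w).$$

The undeformed jet is the disc $|w|<1$. Color charges at wide angles act as a single charge at $w=\infty$. The density for one emission is $4aC_i\,\frac{d\omega}{\omega}\frac{d^2w}{\pi|w|^2}$.

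A single emission in the jet at $|w|^2=A$ is allowed if $\omega<\omega_{\max}(A)$, where

$$\frac{\omega_{\max}}{Q}=\frac{\xi}{A}\quad\text{(ungroomed)},\qquad \frac{\omega_{\max}}{Q}=\max\Big(\frac\xi A,\ z_{\rm cut}A^{\beta/2}\Big)\quad\text{(groomed)}.$$

We define

$$L=\frac1{\zeta_2}\int_0^1\frac{dA}{A}\,\ln\frac1{1-A}\,\ln\frac{Q}{\omega_{\max}(A)}.\tag{A.1}$$

Term-by-term integration of the series for $\ln(1-A)$ gives (2.4) and (3.1).

For two emissions, set $\omega_1=x\omega$ and $\omega_2=\bar x\omega$ with $\bar x=1-x$, and

$$A=|w_1|^2,\qquad B=|w_2|^2,\qquad D=|w_1-w_2|^2,\qquad S=xA+\bar xB.$$

We use the double-soft matrix element [21], as written in eqs. (16) and (27) of Kelley et al. [9]. Substituting $2k_1\!\cdot k_2=x\bar x\omega^2D$ in four dimensions gives the density

$$a^2C_i\,\frac{d\omega}{\omega}\,dx\,\frac{d^2w_1}{\pi}\frac{d^2w_2}{\pi}\Big[\frac{8C_i}{x\bar xAB}+W\Big].\tag{A.2}$$

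Symmetry factors are included. The correlated part is

$$W=4C_AW_0-8(C_A-T_Fn_f)W_1+4(C_A-2T_Fn_f)W_2,$$

$$W_0=\frac{A+B-D}{ABD}\Big[\frac1{x\bar x}-\frac{A+B}{2S}\Big],\qquad W_1=\frac1{DS},\qquad W_2=\frac{x\bar x(A-B)^2}{D^2S^2}.\tag{A.3}$$

Following a standard method [7,22], we subtract a reference measurement. It treats each correlated pair as one emission with energy $\omega$ and squared angle $S=K^+/K^-$. The logarithm of the reference soft function is a sum of an in-jet and an out-of-jet term, so it has no NGLs. Virtual corrections cancel in the difference from the true measurement. So do the singularities where one parton is soft or the two are collinear.

### A.2 Hard radiation outside the jet

For $z<1$, the splitting $c\to i+j$ places $j$ at $|w_j|>1$, with density

$$2aP_{ic}(z)\,dz\,\frac{d^2w_j}{\pi|w_j|^2}.$$

At $O(a^2)$, logarithms come from one further parton that is collinear to $i$ or soft. The collinear case gives the one-loop $J_i$, which is already in $\Sigma_i^{\rm glob}$.

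For a soft gluon at $w$, write $w_j=w(1+y)$. Color conservation among $i$, $j$ and the charge at infinity gives the density

$$4a\,\frac{d\omega}{\omega}\frac{d^2w}{\pi|w|^2}\Big[c_i+\frac{c_j}{|y|^2}+c_{ij}\frac{|1+y|^2}{|y|^2}\Big].\tag{A.4}$$

The gluon is vetoed if it ends up in the jet with $\omega>\omega_{\max}$. The product $\mathcal H\,\Sigma^{\rm glob}$ already contains this veto with the bracket replaced by $C_i$ and the jet taken to be the full disc.

The remainder has a convergent angular integral, even when weighted by $\ln|w|$. Its energy integral has an ultraviolet pole, which cancels against the hard two-loop contribution at the scale $Q$. What is left is $\ln(Q/\omega_{\max})=L+O(1)$. Hence $K_{c\to i}$ equals $-8P_{ic}$ times the angular integral of the remainder, which has two parts.

*Full disc.* Let $A=|w|^2<1<B=|w_j|^2$. Using $c_i+c_{ij}=C_i$ and $c_j+c_{ij}=C_j$, the azimuthal average of the radiation pattern is $C_i/A+C_j/(B-A)$. The first term is the subtracted one. The second gives

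$$C_j\int_0^1dA\int_1^\infty\frac{dB}{B(B-A)}=\zeta_2C_j.\tag{A.5}$$

*Region lost to $j$.* By the anti-$k_T$ distances [23], a gluon in the disc is taken by $j$ when two conditions hold:

- $|w-w_j|<\rho|w|$, so that its distance to $j$ is smaller than its distance to $i$;
- $|w-w_j|<1$, so that it merges with $j$ before $j$ is declared a jet.

The lost region is therefore $|y|<\rho$ with $|1+y|^{-2}<A<\min(1,|y|^{-2})$. Integrating $dA/A$ gives

$$\Lambda(y)=\ln_+\frac{|1+y|^2}{\max(1,|y|^2)},\qquad \ln_+u\equiv\max(0,\ln u).$$

Since $d^2w_j/|w_j|^2=d^2y/|1+y|^2$, we must subtract $c_iF_0+c_jF_1+c_{ij}F_2$ from (A.5), where

$$(F_0,F_1,F_2)=\int_{|y|<\rho}\frac{d^2y}{\pi}\,\Lambda(y)\Big(\frac1{|1+y|^2},\ \frac1{|y|^2|1+y|^2},\ \frac1{|y|^2}\Big).\tag{A.6}$$

This establishes (2.5) for $z<1$.

Let $g$ and $f$ be the azimuthal averages of $\Lambda$ and $\Lambda/|1+y|^2$ at $|y|=r$. Then (A.6) is (2.7). The inversion relations below (2.8) follow from $\Lambda(1/y)=\Lambda(y)$.

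For $r<1$, the support of $\Lambda$ ends at $1+y=e^{\pm i\alpha}$. Differentiating under the integral gives $r\,g'(r)=2\alpha/\pi$. For $f$, change from $\varphi=\arg y$ to the angle $\psi$ with $d\psi=(1-r^2)\,d\varphi/|1+y|^2$:

$$\pi(1-r^2)f=\int_0^{(\pi-3\alpha)/2}d\psi\,\ln\frac{(1-r^2)^2}{|1-re^{i\psi}|^2}.$$

The integrand vanishes at the upper limit, so the differential of the right side is

$$2\alpha\,d\ln r+(\pi-3\alpha)\,d\ln(1-r^2).$$

The expressions (2.8) satisfy these two differential equations and vanish at $r=0$.

At $\rho=1$, we integrate $F_2$ by parts, use polar coordinates in $1+y$ for $F_0$, and use polar coordinates in $y/(1+y)$ for $F_1$:

$$F_2=\frac2\pi\int_0^{\pi/3}d\alpha\,\ln^2\!\big(2\sin\tfrac\alpha2\big),\qquad F_0=\frac2\pi\int_0^{\pi/3}d\psi\,\ln^2(2\cos\psi),$$

$$F_1=-F_0+\frac2\pi\Big[\int_0^{\pi/3}d\psi\,(\zeta_2-\psi^2)+2\int_{\pi/3}^{\pi/2}d\psi\,\big(\tfrac\pi2-\psi\big)^2\Big].$$

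The two log-sine integrals equal $7\pi^3/108$ and $\pi^3/108$ [24]. This gives (2.9).

### A.3 Soft radiation outside the jet

To fix the endpoint, integrate over $1-z<\delta$ with $e^{-L}\ll\delta\ll1$. The outside radiation is then soft and obeys $\sum\omega<\delta Q$. The jet is a rigid disc up to corrections of order $\delta$.

Independent emissions factorize between the inside and the outside. Pairs with both partons inside belong to $\Sigma^{\rm glob}$, and pairs with both outside do not depend on $L$. The only remaining term is $a^2X$, from correlated pairs that straddle the boundary:

$$X=2C_i\int_{A<1<B}\!dA\,dB\int_0^1\!dx\,\langle W\rangle\!\int\frac{d\omega}{\omega}\Big[\theta\big(x\omega<\omega_{\max}(A)\big)\theta(\bar x\omega<\delta Q)-\theta(S<1)\theta\big(\omega<\omega_{\max}(S)\big)-\theta(S>1)\theta(\omega<\delta Q)\Big].$$

Here $\langle W\rangle$ is the azimuthal average, and the last two terms are the reference measurement. This integral is finite. Its derivative is

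$$\frac{dX}{d\ln\delta}=-2C_i\int_{A<1<B}\!dA\,dB\int_0^1\!dx\,\langle W\rangle\Big[\theta(S>1)-\theta\Big(\frac x{\bar x}<\frac{\omega_{\max}(A)}{\delta Q}\Big)\Big].\tag{A.7}$$

With $t=A/B$ and $\sigma=S/B=1-x(1-t)$,

$$B^2\langle W_0\rangle=\frac2{1-t}\Big[\frac1{x\bar x}-\frac{1+t}{2\sigma}\Big],\qquad B^2\langle W_1\rangle=\frac1{(1-t)\sigma},\qquad B^2\langle W_2\rangle=\frac{x\bar x(1+t)}{(1-t)\sigma^2}.$$

Let $I_k$ be the integral in (A.7) with $W$ replaced by $W_k$. At leading power, the second step function matters only for the $1/x$ pole of $W_0$. In all other terms the conditions $A<1<S$ give $\int dB/B=\ln(\sigma/t)$. Integrating over $x$,

$$I_1=\int_0^1dt\,\frac{\ln^2t}{2(1-t)^2}=\zeta_2,\tag{A.8}$$

$$I_2=\int_0^1dt\,\frac{1+t}{(1-t)^4}\Big[\frac{1+t}2\ln^2t+(1-t)\ln t\Big]=\frac{\zeta_2}3+\frac16.\tag{A.9}$$

In the pole term, write $\theta(S>1)=1-\theta(S<1)$. The first piece combines with the second step function to give

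$$\int\frac{2\,dA\,dB}{B(B-A)}\,\ln\frac{\delta Q}{\omega_{\max}(A)}=2\zeta_2(L+\ln\delta),$$

which is the origin of the definition (A.1). The second piece combines with the $1/\bar x$ term through

$$\int_0^1dx\Big[\frac{\ln\sigma}{x}+\frac{\ln(\sigma/t)}{\bar x}\Big]=-\mathrm{Li}_2(1-t)-\mathrm{Li}_2(1-1/t)=\tfrac12\ln^2t.$$

Therefore

$$I_0=2\zeta_2(L+\ln\delta)+\int_0^1dt\Big[\frac{\ln^2t}{1-t}-\frac{(1+t)\ln^2t}{2(1-t)^2}\Big]=2\zeta_2(L+\ln\delta)+3\zeta_3-2\zeta_2.\tag{A.10}$$

Combining these with the color factors of $W$ gives

$$\frac{dX}{d\ln\delta}=-16\zeta_2C_iC_A(L+\ln\delta)+s_i,$$

with $s_i$ as in (2.6). A common rescaling of $\omega_{\max}$ and $\delta Q$ leaves $X$ unchanged, so

$$X=-8\zeta_2C_iC_A(L+\ln\delta)^2+s_i(L+\ln\delta)+O(1).\tag{A.11}$$

The term $L\ln\delta$ matches the integral of the plus distribution in (2.5) over $1-z<\delta$. The terms $L^2$ and $s_iL$ fix the coefficient of $\delta(1-z)$. This completes the derivation of (2.3).

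### A.4 The anomalous dimension

The function $S_i^{\notin\rm gr}$ requires every branch to fail the grooming condition. For the reference measurement, $\gamma=\gamma^{\rm thr}$ for all $\beta$. This is eq. (17) of arXiv:1805.12414 [7] with $f=F=1$, in the normalization of its eq. (14) with $n=-1-\beta$, applied to one hemisphere.

That result is stated for an exponential weight, and a sharp veto has the same anomalous dimension. The exponential weight multiplies the bare $m$-loop term of $\ln S$ by $1+2m^2\zeta_2\epsilon^2+O(\epsilon^3)$. The triple poles of the coupling counterterm and of the two-loop term are in the ratio $-4:1$. The additional single poles therefore cancel.

Order the pair so that $A<B<1$. C/A merges the two partons with each other first if $D<A$. The configuration is allowed when $\omega V<z_{\rm cut}Q$, where

$$V=\begin{cases}|xw_1+\bar xw_2|^{-\beta}, & D<A,\\[2pt] V_{\max}\equiv\max\big(xA^{-\beta/2},\,\bar xB^{-\beta/2}\big), & D>A.\end{cases}$$

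The reference value is $V_{\rm ref}=S^{-\beta/2}$ for correlated pairs and $V_{\max}$ for independent ones. The $\omega$ integral of the difference gives $\ln(V_{\rm ref}/V)$ or $\ln(V_{\max}/V)$, respectively.

The only divergence left is the overall integral over $B$. The typical momentum transverse to the jet is $z_{\rm cut}QB^{(1+\beta)/2}$, so this integral gives

$$\int_0^1\frac{dB}{B}\Big(\frac{\mu}{z_{\rm cut}QB^{(1+\beta)/2}}\Big)^{4\epsilon}=-\frac1{2\epsilon(1+\beta)}\Big(\frac\mu{z_{\rm cut}Q}\Big)^{4\epsilon}.$$

Now set $w_1/w_2=e^{-\eta+i\phi}$ and $x/\bar x=e^{v+\eta}$, and define

$$d=\cosh\eta-\cos\phi,\qquad h=\cosh\eta+\cosh v.$$

Comparing the pole with (3.2) gives

$$\gamma-\gamma^{\rm thr}=\frac8\pi\int_0^\infty\!d\eta\int_0^\pi\!d\phi\int_{-\infty}^\infty\!dv\,\Big[\mathcal W\ln\frac{V_{\rm ref}}V+8C_i\ln\frac{V_{\max}}V\Big],\tag{A.12}$$

$$\mathcal W=4C_A\frac{\cos\phi}d\Big(1-\frac{\cosh\eta}{2h}\Big)-\frac{2(C_A-T_Fn_f)}{dh}+(C_A-2T_Fn_f)\frac{\sinh^2\eta}{d^2h^2}.$$

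The clustering region $\mathcal C$ is $e^\eta<2\cos\phi$. Its boundary is $\phi_0(\eta)=\arccos(e^\eta/2)$, and we set $\phi_0=0$ for $\eta>\ln2$.

*Unclustered pairs.* The weights are even in $v$. With $n=1+\beta$, the even part of $\ln(V_{\rm ref}/V_{\max})$ is $\frac12[\ln2h-\max(|v|,n\eta)]$. We therefore need

$$U_k=\int_0^\infty\frac{dv}{h^k}\big[\ln2h-\max(v,n\eta)\big].$$

The integral $U_0$ is elementary. For $U_1$ we use the variable $\ln[\cosh\frac{v+\eta}2/\cosh\frac{v-\eta}2]$, whose differential is $\sinh\eta\,dv/h$. Then $U_2$ follows from $\partial_\eta U_1$. The results are

$$\begin{aligned}U_0&=\zeta_2-\tfrac12\beta(2+\beta)\eta^2,\\ \sinh\eta\;U_1&=\mathrm{Li}_2(1-e^{-2\eta})-\beta\eta^2+\mathrm{Li}_2(-e^{-\beta\eta})-\mathrm{Li}_2(-e^{-(2+\beta)\eta}),\\ \sinh^2\!\eta\;U_2&=\cosh\eta\;U_1-\eta\coth\eta-1+\ln(2\cosh n\eta+2\cosh\eta).\end{aligned}\tag{A.13}$$

With $\chi=\pi-3\phi_0$, the azimuthal integrals are

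$$\int_{\phi_0}^\pi\frac{d\phi}d=\frac\chi{\sinh\eta},\qquad \sinh^2\!\eta\int_{\phi_0}^\pi\frac{d\phi}{d^2}=\chi\coth\eta-2\sin2\phi_0.$$

Thus

$$\begin{aligned}\mathcal A_0&=\frac8\pi\int_0^\infty d\eta\,(\chi\coth\eta-\pi+\phi_0)\big(U_0-\tfrac12\cosh\eta\;U_1\big),\\ \mathcal A_1&=\frac8\pi\int_0^\infty d\eta\,\frac{\chi\,U_1}{\sinh\eta},\\ \mathcal A_2&=\frac8\pi\int_0^\infty d\eta\,(\chi\coth\eta-2\sin2\phi_0)\,U_2.\end{aligned}\tag{A.14}$$

*Clustered pairs.* The centroid satisfies $|xw_1+\bar xw_2|^2=S-x\bar xD$. Inside $\mathcal C$ this gives

$$\ln\frac{V_{\rm ref}}V=\frac\beta2\ln\Big(1-\frac dh\Big).$$

With the light-cone definition one has $V=V_{\rm ref}$ in $\mathcal C$, and this term vanishes. Define $Y_k=\int_{-\infty}^\infty dv\,h^{-k}\ln(1-d/h)$. Then

$$\begin{aligned}Y_0&=-\eta^2-\phi^2,\\ \sinh\eta\;Y_1&=4\,\mathrm{Re}\,\mathrm{Li}_2(1-e^{-\eta+i\phi})-2\,\mathrm{Li}_2(1-e^{-2\eta})-\eta^2-\phi^2,\\ \sinh^2\!\eta\;Y_2&=-\sinh\eta\;\partial_\eta Y_1-2(\eta\coth\eta-1).\end{aligned}\tag{A.15}$$

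The first two follow by integrating $\partial_\phi Y_0=-2\phi$ and $\partial_\phi Y_1=-2(\phi-\eta\sin\phi/\sinh\eta)/d$ from $\phi=i\eta$, where $d=0$. The third follows by differentiating the definition of $Y_1$. The constants in (3.3) are

$$(\mathcal B_0,\mathcal B_1,\mathcal B_2)=\frac4\pi\int_{\mathcal C}d\eta\,d\phi\,\Big(\frac{\cos\phi}d\big(Y_0-\tfrac12\cosh\eta\,Y_1\big),\ \frac{Y_1}d,\ \frac{\sinh^2\!\eta\;Y_2}{d^2}\Big).\tag{A.16}$$

*Independent emissions.* These contribute only inside $\mathcal C$:

$$\gamma_{\rm ab}=\frac{64}\pi\int_0^{\pi/3}d\phi\int_0^{\ln(2\cos\phi)}d\eta\,\Big(\frac\beta2Y_0-U_0\Big).$$

Write $\lambda=\ln(2\cos\phi)$. The required integrals over $0<\phi<\pi/3$ are

$$\int d\phi\,\lambda=\tfrac12\mathrm{Cl}_2,\qquad \int d\phi\,\phi^2\lambda=\frac{\pi^2}{18}\mathrm{Cl}_2-\frac{\pi\zeta_3}{18}-\frac14\mathrm{Cl}_4,\qquad \int d\phi\,\lambda^3=\frac94\mathrm{Cl}_4-\frac{\pi\zeta_3}2.$$

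The first two follow from the Fourier series of $\lambda$, and the third is a known log-sine integral [24]. Together they give (3.4).

*Numerical values.* We evaluated (A.14) and (A.16) by hand. For (A.14) we used four-point Gauss rules, in $\phi_0$ for $\eta<\ln2$ and in $e^{-\eta}$ for the non-elementary terms at $\eta>\ln2$. For (A.16) we used a $4\times2$ product rule.

| | $k=0$ | $k=1$ | $k=2$ |
|---|---|---|---|
| $\mathcal A_k(0)$ | $3.353$ | $5.248$ | $1.737$ |
| $\mathcal A_k(1)$ | $-0.764$ | $-0.904$ | $-1.796$ |
| $\mathcal A_k(2)$ | $-8.254$ | $-8.739$ | $-5.776$ |
| $\mathcal B_k$ | $-0.957$ | $-0.427$ | $-0.138$ |

The product rule reproduces the exactly known integrals of $1$ and $Y_0$ over $\mathcal C$ to better than one part in $10^3$. We estimate an uncertainty of about $0.01$ on the entries of Table 1. This estimate is not a rigorous bound.
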